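\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cf}{\mathsf{cf}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Oh}{\mathcal O}
\newcommand{\polyn}{n^{\Oh(1)}}
\newcommand{\DLCHS}{\textsc{Directed Long Cycle Hitting Set}}
\newcommand{\LDC}{\textsc{Long Directed Cycle}}

\title{Hitting Long Directed Cycles in Time $2^{\Oh(\ell+k\log k)}\cdot\polyn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\DLCHS{} asks whether $k$ vertices of an $n$-vertex digraph suffice to meet all directed cycles of length more than $\ell$.
G\"oke, Marx and Mnich [ICALP 2020] proved that the problem is fixed-parameter tractable, with a run time whose exponent contains the terms $\ell k^3\log k$ and $k^5\log k\log\ell$.
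They asked whether time $2^{\Oh(\ell+k\log k)}\cdot\polyn$ is possible.
We give a deterministic algorithm with this run time, for both vertex and arc deletion.
Up to constant factors in the exponent, it matches the best known bounds for the special cases \textsc{Directed Feedback Vertex Set} ($\ell=1$) and \LDC{} ($k=0$).
More precisely, we reduce the problem to $(k+\ell)^{\Oh(k)}\cdot\polyn$ tests of whether a subgraph has a cycle of length more than~$\ell$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
In \textsc{Directed Feedback Vertex Set} (DFVS) one has to destroy all cycles of a digraph by deleting at most $k$ vertices.
Chen et al.~\cite{Chen} showed that this can be decided in time $4^kk!\cdot\polyn$.
Xiong and Xiao~\cite{XX} lowered the dependence on $k$ to $2^{o(k)}k!$, and it is a major open problem whether $2^{o(k\log k)}$ is possible; see~\cite{LSX}.
Bonsma and Lokshtanov~\cite{BL} extended the bound $2^{\Oh(k\log k)}\cdot\polyn$ to \textsc{Mixed FVS}, where the graph has both arcs and undirected edges.

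G\"oke, Marx and Mnich~\cite{GMM} studied a common generalization, in which short cycles are allowed to survive.
\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\DLCHS{}\hfill\textit{Parameter:} $k+\ell$.\\[2pt]
\begin{tabular}{rl}
\textit{Input:} & A digraph $G$ on $n$ vertices and integers $k,\ell$.\\
\textit{Task:} & Find at most $k$ vertices that meet every cycle of length more than $\ell$,\\
& or report that this is impossible.
\end{tabular}
\end{minipage}}
\end{center}
The case $\ell=1$ is DFVS, and the case $\ell=2$ contains \textsc{Mixed FVS}.
The case $k=0$ is the $\mathsf{NP}$-hard \LDC{} problem, which can be solved in time $2^{\Oh(\ell)}\cdot\polyn$~\cite{FLPSZ,Zehavi}.

The main theorem of~\cite{GMM} is that the problem is fixed-parameter tractable.
The run time stated in the arXiv version is
\[
2^{\Oh(\ell k^3\log k+k^5\log k\log\ell)}\cdot\polyn,
\]
and the proceedings version has an additional term $\ell^6$ in the exponent.
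We know of no later improvement.
The authors close by asking whether the bounds for DFVS and \LDC{} can be attained simultaneously, that is, whether time $2^{\Oh(\ell+k\log k)}\cdot\polyn$ suffices.

\subsection{Our contributions}
We answer this question affirmatively.

\begin{theorem}
\label{thm:main}
\DLCHS{} can be solved deterministically in time
\[
4.89^{\ell}\cdot 2^{\Oh(k\log k)}\cdot\polyn=2^{\Oh(\ell+k\log k)}\cdot\polyn .
\]
\end{theorem}

The exponential dependence on $\ell$ comes only from detecting long cycles, and any algorithm for that task can be used as a black box.
A \emph{circumference oracle} decides in one step whether a given subgraph of $G$ has a cycle of length more than $\ell$.

\begin{theorem}
\label{thm:oracle}
With a circumference oracle, \DLCHS{} can be solved deterministically in time $(k+\ell)^{\Oh(k)}\cdot\polyn$.
\end{theorem}

Both theorems remain true if the input declares some vertices undeletable, and as a consequence they hold for arc deletion too.
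We also obtain a faster algorithm for deleting vertices so that no strong component contains a member of a fixed finite family, provided that the family contains a path.
There the dependence on $k$ drops from $2^{\Oh(k^3\log k)}$~\cite{NRSS} to $2^{\Oh(k\log k)}$.

\subsection{Our methodology}
The algorithm is a search tree in which adding $j$ vertices to the solution costs $4^j\cdot(k\ell\log n)^{\Oh(1)}$ branches.
\begin{itemize}
\item \textbf{Iterative compression} provides a set $T$ of at most $k+1$ vertices that meets all long cycles.
\item We join two vertices if they lie on a common short closed walk, and compute a few \textbf{low-diameter decompositions} of the resulting undirected graph.
In one of them, the region along the boundaries avoids both $T$ and the solution.
Contracting the strong components of this region leaves strong \textbf{blocks} that share only undeletable vertices.
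Lengths then disappear from the problem: we have to hit the cycles that do not stay inside one block.
\item Either we find a small set that meets the solution, or the connections between the vertices of $T$ through blocks are described by $\Oh(k)$ \textbf{junctions} and $\Oh(k)$ chains of blocks, called \textbf{tubes}.
If every arc lies in a block, then each tube can be optimized on its own.
\item Otherwise we compute $\Oh(k)$ \textbf{gates}, each consisting of a vertex and a block through which to leave it.
For one of them, some optimal solution contains an \textbf{important separator} between the gate and $T$.
The proof compares a topological order of the unknown final digraph with one of the known digraph obtained by deleting $T$.
\end{itemize}
Unlike the algorithm of~\cite{GMM}, the reduction uses no representative sets of paths, no shadow removal and no algorithm for \textsc{Directed Multiway Cut}.

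\subsection{Related work}
The closest work is~\cite{GMM}, and we take several ideas from it: the comparison of opposite paths in Lemma~\ref{lem:ratio}, the removal of medium-length cycles, the special role of arcs that lie on no short cycle, and the focus on a last vertex of $T$.
Our tubes play a role similar to that of the paths between clusters in that paper.

Iterative compression is due to Reed, Smith and Vetta~\cite{RSV}, and its combination with important separators underlies the DFVS algorithm of Chen et al.~\cite{Chen}.
Bonsma and Lokshtanov~\cite{BL} treat the undirected connections between the vertices of $T$ separately, and use the acyclicity of the graph without $T$ to order their cut requirements.
Our treatment of blocks follows the same plan, but a block, unlike an undirected edge, can be cut in one direction only.
Neogi et al.~\cite{NRSS} bound the size of strong components by either deleting a vertex near a terminal or cutting such a vertex off with an important separator.
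The simplest kind of gate uses this branching rule.

Our decompositions are built by ball growing~\cite{Awerbuch} and multiplicative weights~\cite{AHK}.
Contracting a part that avoids the solution is in the spirit of Baker's technique~\cite{Baker} and of contraction decompositions~\cite{DHM}.

Chu et al.~\cite{Chu} recently made shadow removal faster and solved \textsc{Directed Multiway Cut} in time $k^{\Oh(k)}\cdot\polyn$.
This speeds up two subroutines of~\cite{GMM}, but the dominant terms in the run time of that algorithm arise in other steps.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:notation} fixes notation.
Section~\ref{sec:tools} states the general tools, whose proofs are postponed to Section~\ref{sec:toolproofs}.
Section~\ref{sec:algorithm} develops the algorithm.
Section~\ref{sec:reductions} derives the results on arc deletion and on forbidden subgraphs, and Section~\ref{sec:discussion} lists open questions.

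\section{Notions and Notations}
\label{sec:notation}
Digraphs are finite and loopless, and may have parallel arcs.
Paths and cycles in digraphs are directed and simple, and $|P|$ is the number of arcs of $P$.
We write $P[x,y]$ for the part of a path or cycle $P$ from $x$ to $y$, and $\circ$ for concatenation.
The set of vertices reachable from $u$ in $G$, including $u$, is $R^+_G(u)$, and $\dist_G(x,y)$ is the length of a shortest $x\to y$-path.
\emph{Strong} means strongly connected.
The \emph{circumference} $\cf(G)$ is the largest length of a cycle of $G$, or $0$ if there is none.
A cycle is \emph{long} if its length exceeds $\ell$.

In an undirected graph $\Gamma$, the open and closed neighborhoods of $X$ are $N_\Gamma(X)$ and $N_\Gamma[X]$.
A walk is \emph{non-backtracking} if it has no three consecutive entries of the form $x,y,x$.
The \emph{cycle rank} of $\Gamma$ is $|E(\Gamma)|-|V(\Gamma)|$ plus the number of components.
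It is zero exactly for forests, and deleting an edge lowers it by at most one.

We allow the input to specify a set $F$ of \emph{undeletable} vertices; the others are \emph{deletable}.
A \emph{solution} is a set $S$ of deletable vertices with $\cf(G-S)\le\ell$.
We call it \emph{optimal} if it has minimum size and this size is at most $k$.
The case $k=0$ is a single oracle call, and $\ell=0$ is the same as $\ell=1$, so we assume $k,\ell\ge1$.
We may also assume that $k,\ell\le n$ and that the input has no parallel arcs.
Unless stated otherwise, algorithms have access to a circumference oracle.

\section{Technical Tools}
\label{sec:tools}
The lemmas of this section are proved in Section~\ref{sec:toolproofs}.

\subsection{Important Separators}
Let $T\subseteq V(G)$ and $u\in V(G)\setminus T$.
A \emph{$u\to T$-separator} is a set $Z\subseteq V(G)\setminus(T\cup\{u\})$ with $R^+_{G-Z}(u)\cap T=\emptyset$.
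It is \emph{important} if it is inclusion-wise minimal and no $u\to T$-separator $Z'$ satisfies both $|Z'|\le|Z|$ and $R^+_{G-Z}(u)\subsetneq R^+_{G-Z'}(u)$.

\begin{proposition}[\cite{Chen,CHM}]
\label{prop:important}
For every $j\ge 0$, a digraph has at most $4^j$ important $u\to T$-separators of size at most $j$, and they can be listed in time $4^j\cdot\polyn$.
\end{proposition}

We use this in the following standard form.

\begin{lemma}
\label{lem:important}
In time $4^k\cdot\polyn$ one can compute a family $\mathcal I(G,u,T)$ of $u\to T$-separators that consist of deletable vertices, with at most $4^j$ members of size $j$ for every $j$, such that the following holds.
For every $u\to T$-separator $S_0$ of at most $k$ deletable vertices, some $Z\in\mathcal I(G,u,T)$ satisfies $|Z|\le|S_0|$ and $R^+_{G-S_0}(u)\subseteq R^+_{G-Z}(u)$.
\end{lemma}

\subsection{Properties of Digraphs with Bounded Circumference}
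The first lemma is due to G\"oke, Marx and Mnich; we include a short proof.

\begin{lemma}[\cite{GMM}]
\label{lem:ratio}
If $P$ is an $x\to y$-path, $P'$ is a $y\to x$-path and $\cf(P\cup P')\le\ell$, then $|P|\le(\ell-1)|P'|$.
\end{lemma}

It lets us turn a long cycle into a small set to branch on, as long as the cycle stays inside a set of small diameter and a set that we do not intend to touch.

\begin{lemma}
\label{lem:obstruction}
Let $Q,U\subseteq V(G)$, and let $\delta\ge1$ be an integer with $\dist_G(x,y)\le\delta$ for all $x,y\in Q$.
If $G[Q\cup U]$ has a long cycle, then in polynomial time one can find a set $Y$ of at most $(\ell+1)\delta$ vertices such that $G[Y\cup U]$ has a long cycle.
\end{lemma}

\subsection{Low-Diameter Decompositions}

\begin{lemma}
\label{lem:decomposition}
Let $\Gamma$ be an undirected graph on at most $n$ vertices, where $n\ge2$, and let $h\ge1$ be an integer.
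In time polynomial in $n$ and $h$ one can compute a positive integer $\rho=\Oh(h\log n)$ and sets $X_1,\dots,X_q\subseteq V(\Gamma)$ with $q=\Oh(h\log n)$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item for every $i$, every component of $\Gamma-X_i$ is a graph of diameter at most $\rho$, and
\item every set of at most $h$ vertices is disjoint from $N_\Gamma[X_i]$ for some $i$.
\end{enumerate}
\end{lemma}

\section{Directed Long Cycle Hitting Set Algorithm}
\label{sec:algorithm}

\subsection{Algorithm Outline}
One step of the search tree is described by the following object.

\begin{definition}
A \emph{branching family} is a family of non-empty sets of deletable vertices.
It has \emph{width} $p$ if, for every $j$, it has at most $p\cdot4^j$ members of size $j$.
It is \emph{safe} if one of its members is contained in an optimal solution.
\end{definition}

Widths add up under unions.
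The \emph{singletons of} a vertex set $Y$ are the sets $\{y\}$ for the deletable vertices $y\in Y$.
They form a branching family of width $|Y|$, which is safe if $Y$ meets an optimal solution.

Our aim is a safe branching family of width $(k\ell\log n)^{\Oh(1)}$.
Section~\ref{sec:contraction} shows that this suffices, and passes to a problem about blocks.
Section~\ref{sec:tubes} describes how the blocks are arranged.
Sections~\ref{sec:nolinks} and~\ref{sec:gates} construct the family in two complementary cases, and Section~\ref{sec:together} bounds the run time.

\subsection{Compression and Contraction}
\label{sec:contraction}
A \emph{compression instance} consists of a strong digraph $G$ with a long cycle, a set $F$ of undeletable vertices, and a set $T$ with $|T|\le k+1$ and $\cf(G-T)\le\ell$.
The set $T$ is non-empty and may contain undeletable vertices.

\begin{lemma}
\label{lem:compression}
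Let $p\ge1$.
Suppose that an algorithm $\mathcal A$ computes, for every compression instance on at most $n$ vertices, a branching family of width $p$ that is safe whenever an optimal solution exists.
Then \DLCHS{} can be solved with at most $n(16p)^k$ calls to $\mathcal A$ on induced subgraphs of the input, and $(16p)^k\cdot\polyn$ further steps.
\end{lemma}
\begin{proof}
Suppose first that we know a set $T$ with $|T|\le k+1$ and $\cf(G-T)\le\ell$.
We search recursively for a solution of size at most $k'\le k$ in an induced subgraph $G'$.
If $G'$ has no long cycle, we return the empty set.
Otherwise we fail if $k'=0$.
If $k'>0$, we call $\mathcal A$ on a strong component of $G'$ that has a long cycle, with $F$ and $T$ restricted to it.
For each returned set $Z$ with $|Z|\le k'$ we recurse on $G'-Z$ with budget $k'-|Z|$.

The minimum solutions of $G'$ are exactly the unions of minimum solutions of its strong components, so the search is correct.
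By induction on $k'$, the number of nodes in the search tree is at most $(16p)^{k'}$, since for $k'\ge1$ we have
\[
1+\sum_{j=1}^{k'}p4^j(16p)^{k'-j}\le1+\tfrac13(16p)^{k'}\le(16p)^{k'} .
\]

To obtain $T$, insert the vertices of $G$ one at a time.
A solution of size at most $k$ for the current subgraph, together with the next vertex, serves as $T$ for the next subgraph.
If some subgraph has no such solution, then $G$ has none.
\end{proof}

We now define the problem to which compression instances will be reduced.

\begin{definition}
A \emph{block instance with bound $d$} consists of a strong digraph $H$, a set $F$ of undeletable vertices, a set $T\subseteq V(H)$, a set of vertices called \emph{links}, and an indexed family of pairwise arc-disjoint strong subgraphs called \emph{blocks}.
A cycle of $H$ is \emph{crossing} if no single block contains it.
We require:
\begin{enumerate}[label=(B\arabic*),nosep]
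\item Every link belongs to $F\setminus T$, forms a one-vertex block, and lies in no other block. Every arc that is not incident with a link lies in a block.
\item Every vertex that lies in two or more blocks belongs to $F\setminus T$.
\item Every path inside a block has at most $d$ vertices.
\item $|T|\le k+1$, the digraph $H$ has a crossing cycle, and $H-T$ has none.
\end{enumerate}
A \emph{solution} is a set of deletable vertices that meets all crossing cycles.
Optimal solutions and safe families are defined as before.
\end{definition}

By (B1), every cycle through a link is crossing.

Fix a compression instance $(G,F,T)$.
Let $\Gamma$ be the undirected graph on $V(G)$ in which distinct vertices $u,v$ are adjacent if $\dist_G(u,v)+\dist_G(v,u)\le\ell$.
Apply Lemma~\ref{lem:decomposition} to $\Gamma$ with $h=2k+1$, and put
\[
\delta=\ell\rho,\qquad d=\ell\delta,\qquad L=2\ell d .
\]

Let $X$ be one of the sets $X_i$, let $U=N_\Gamma[X]$, and suppose that $U\cap T=\emptyset$.
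A \emph{cell} is the vertex set of a component of $\Gamma-X$; there is at least one, because $T\ne\emptyset$.
A \emph{hub} is a strong component of $G[U]$.
The vertices of a closed walk of length at most $\ell$ are pairwise adjacent in $\Gamma$, so if one of them is in $X$, then all of them are in $U$.
Therefore
\begin{equation}
\label{eq:short}
\text{every closed walk of length at most $\ell$ lies inside one hub or inside one cell.}
\end{equation}
For a cell $Q$, apply this to the closed walks that witness the edges of $\Gamma[Q]$.
As $\Gamma[Q]$ has diameter at most $\rho$, we get
\begin{equation}
\label{eq:diam}
\dist_{G[Q\cup U]}(x,y)\le\delta\qquad\text{for all }x,y\in Q .
\end{equation}

Call an arc of $G$ \emph{outer} unless both its ends lie in the same hub.
We construct a digraph $H_X$ as follows.
Contract every hub to a single undeletable vertex, keeping exactly the outer arcs, parallel ones included.
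Vertices outside $U$ keep their status as deletable or undeletable.
For every cell $Q$, let the block $B_Q$ consist of the images of the vertices of $Q$ and the outer arcs of $G[Q]$.
Finally, subdivide every arc that lies in no block by a new undeletable vertex, and declare this vertex to be a link and a one-vertex block.

\begin{lemma}
\label{lem:contract}
Suppose that
\begin{enumerate}[label=(P\arabic*),nosep]
\item every long cycle of $G$ has length more than $L$, and
\item $\cf(G[Q\cup U])\le\ell$ for every cell $Q$.
\end{enumerate}
Then $H_X$, with the set $T$, is a block instance with bound $d$.
Moreover, for every $S\subseteq V(G)\setminus U$, we have $\cf(G-S)\le\ell$ if and only if $H_X-S$ has no crossing cycle.
\end{lemma}
\begin{proof}
The subdivisions do not change which cycles are crossing, so we ignore them when comparing $G$ with $H_X$.
Hubs are strong and pairwise disjoint.
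Hence a cycle or non-trivial path of $H_X$ can be \emph{lifted} to a cycle or path of $G$ with the same outer arcs, by joining consecutive arcs inside hubs.
By (P2), \eqref{eq:diam} and Lemma~\ref{lem:ratio},
\begin{equation}
\label{eq:paths}
\text{every path of $G[Q\cup U]$ with both ends in the cell $Q$ has length less than $d$.}
\end{equation}

We first prove the equivalence.
Suppose that $\cf(G-S)\le\ell$.
A cycle of $H_X-S$ lifts to a cycle of $G-S$.
The lift has length at most $\ell$ and has an outer arc, so by~\eqref{eq:short} it lies in a cell $Q$.
Thus the original cycle lies in $B_Q$.

Conversely, suppose that $H_X-S$ has no crossing cycle but $G-S$ has a long cycle.
Choose such a cycle $C$ with as few outer arcs as possible.
By (P2) it has at least one.
The outer arcs of $C$, in order, form a closed walk $W$ of $H_X-S$.
If $W$ were a cycle, it would lie in a block $B_Q$, and $C$ would lie in $G[Q\cup U]$, contrary to (P2).
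So some proper segment of $W$ is a cycle, and this cycle lies in a block $B_Q$.

Let $x$ be the tail in $G$ of the first arc of this segment, and $y$ the head in $G$ of its last arc.
Then $x$ and $y$ are distinct vertices of $Q$ in the same hub, and each of $C[x,y]$ and $C[y,x]$ has an outer arc.
Take an $x\to y$-path $P_{xy}$ and a $y\to x$-path $P_{yx}$ inside this hub.
Both have length less than $d$ by~\eqref{eq:paths}.
The subgraphs $C[x,y]\cup P_{yx}$ and $C[y,x]\cup P_{xy}$ of $G-S$ have fewer outer arcs than $C$, so they have no long cycle.
Lemma~\ref{lem:ratio} now gives
\[
|C|=|C[x,y]|+|C[y,x]|\le 2(\ell-1)d<L,
\]
contrary to (P1).
This proves the equivalence.

It remains to check the definition of a block instance.
The digraph $H_X$ is strong because $G$ is, and the blocks are arc-disjoint because the cells are disjoint.
By~\eqref{eq:short}, the ends of an edge of $\Gamma[Q]$ either have the same image or have images on a common closed walk of $B_Q$.
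Hence $B_Q$ is strong.
Property (B1) holds by construction, and (B2) holds because only contracted hubs can lie in two blocks.
A non-trivial path of $B_Q$ lifts to a path of $G[Q\cup U]$ with both ends in $Q$, so~\eqref{eq:paths} gives (B3).
Finally, (B4) is the equivalence for $S=\emptyset$ and $S=T$.
\end{proof}

If (P1) or (P2) fails, we can branch instead.
This gives the result of this subsection.

\begin{theorem}
\label{thm:toblocks}
Given a compression instance $(G,F,T)$, one can compute in polynomial time a set $Y$ of $\Oh(k^2\ell^4\log^2n)$ vertices and $\Oh(k\log n)$ block instances with bound $d=\Oh(k\ell^2\log n)$, whose deletable vertices are deletable vertices of $G$, such that the following holds.
If $G$ has an optimal solution disjoint from $Y$, then one of the block instances has an optimal solution, and all optimal solutions of this instance are optimal for $G$.
\end{theorem}
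\begin{proof}
For $v\in V(G)$ let $Q_v$ be the set of vertices $u$ with $\dist_G(u,v)\le L$ and $\dist_G(v,u)\le L$.
Suppose that some $G[Q_v]$ has a long cycle.
Then Lemma~\ref{lem:obstruction}, applied to $Q_v$ and the empty set, yields a set $Y$ of at most $2L(\ell+1)$ vertices that meets every solution.
We output $Y$ and no block instance.
Otherwise (P1) holds, since a cycle of length at most $L$ through $v$ lies in $G[Q_v]$.

Now consider each $i$ for which $U_i=N_\Gamma[X_i]$ is disjoint from $T$.
If (P2) holds for $X_i$, we output $H_{X_i}$.
If it fails, then by~\eqref{eq:diam} and Lemma~\ref{lem:obstruction} we find a set $Y_i$ of at most $(\ell+1)\delta$ vertices that meets every solution disjoint from $U_i$.
Let $Y$ be the union of the sets $Y_i$.
The size bounds follow from $q,\rho=\Oh(k\log n)$.

Let $S$ be an optimal solution disjoint from $Y$.
As $|S\cup T|\le2k+1$, some $U_i$ is disjoint from $S\cup T$.
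For this $i$, property (P2) must hold.
By Lemma~\ref{lem:contract}, the solutions of $H_{X_i}$ are exactly the solutions of $G$ that avoid $U_i$, and $S$ is one of them.
\end{proof}

\subsection{Junctions and Tubes}
\label{sec:tubes}
From here to the end of Section~\ref{sec:gates} we fix a block instance $H$ with bound $d$, of size polynomial in~$n$.
Its \emph{incidence graph} $I$ is the undirected bipartite graph that joins each block to the vertices it contains.
We speak of the \emph{nodes} of $I$ and reserve the word \emph{vertex} for vertices of $H$.

A path or cycle of $H$ is \emph{plain} if it contains no link.
Split a plain path at the vertices where it changes blocks.
This gives its \emph{trace}
\[
v_0,B_1,v_1,\dots,B_m,v_m\qquad(m\ge0),
\]
where $v_0$ and $v_m$ are the ends of the path, the part from $v_{i-1}$ to $v_i$ is a non-trivial path in $B_i$, and $B_i\ne B_{i+1}$.
The $v_i$ are distinct, so the trace is a non-backtracking walk in $I$.

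In the same way, a plain crossing cycle has a \emph{closed trace}, with $m\ge2$, $v_m=v_0$ and $B_m\ne B_1$.
Read cyclically, it is non-backtracking and visits no vertex twice.
Hence it repeats no edge of $I$ and forms a subgraph of minimum degree at least two.

\begin{lemma}
\label{lem:crossing}
Let $S\subseteq V(H)$.
In each of the following cases, $H-S$ has a crossing cycle.
\begin{enumerate}[label=(\alph*),nosep]
\item There are a closed walk $W$ of $H-S$ and a block $B$ such that the arcs of $W$ in $B$ form a non-trivial path.
\item There is a cycle $v_0,B_1,v_1,\dots,B_m,v_m=v_0$ of $I$ such that every $B_i-S$ has a $v_{i-1}\to v_i$-path.
\end{enumerate}
In particular, every cycle of $I$ contains a block that meets $T$.
\end{lemma}
\begin{proof}
In case (a), take an arc of $W$ in $B$.
It lies on a cycle made of arcs of $W$.
The only block that could contain this cycle is $B$, but a path contains no cycle.
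In case (b), concatenate the given paths and apply (a) with $B=B_1$.
The last statement follows from (b) with $S=T$, because blocks are strong.
\end{proof}

Let $A$ be a non-empty set of vertices of a block $B$.
Joining the vertices of $A$ cyclically by paths of $B$ gives a closed walk on at most $d|A|$ vertices.
We call its vertex set a \emph{connector} of $A$ in $B$.
If $S$ avoids the connector, then the vertices of $A$ reach each other in $B-S$.

\begin{lemma}
\label{lem:rank}
If $I$ has cycle rank more than $k$, then in polynomial time one can find a set of at most $6kd$ vertices that meets every solution of size at most $k$.
\end{lemma}
\begin{proof}
Delete edges of $I$ until the cycle rank is $k+1$, and then repeatedly delete nodes of degree at most one.
The resulting graph $J$ has cycle rank $k+1$ and minimum degree at least two.
We have $\sum_x(\deg_J(x)-2)=2(|E(J)|-|V(J)|)\le2k$, so the degrees that are at least three sum to at most $6k$.
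For every block $B$ of degree at least three in $J$, take a connector of $N_J(B)$ in $B$.
We return the union of these connectors.

Suppose that a solution $S$ with $|S|\le k$ avoids this union.
By (B2), at most $k$ blocks meet $S$.
For each of them that has degree two in $J$, delete one incident edge from $J$.
Some cycle of $J$ survives.
Every block on it is disjoint from $S$ or has its connector disjoint from $S$.
By Lemma~\ref{lem:crossing}(b), $S$ is not a solution, a contradiction.
\end{proof}

Assume from now on that $I$ has cycle rank at most $k$.
Call a node \emph{protected} if it is a vertex of $T$ or a block that meets $T$.
By (B2) there are at most $2k+2$ protected nodes.
The \emph{skeleton} $\Sigma$ is obtained from $I$ by repeatedly deleting unprotected nodes of degree at most one.
A \emph{junction} is a node of $\Sigma$ that is protected or has degree at least three in $\Sigma$.

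All other nodes of $\Sigma$ have degree exactly two, and every cycle contains a protected block by Lemma~\ref{lem:crossing}.
So deleting the junctions from $\Sigma$ leaves disjoint paths.
Take one of these paths that contains a block, and on each side where it ends in a block, extend it by the adjacent junction vertex.
We call the result
\[
u_0,D_1,u_1,\dots,D_c,u_c\qquad(c\ge1)
\]
a \emph{tube}.
Its blocks $D_i$ are unprotected.
Hence $u_0\ne u_c$, and no $u_i$ belongs to $T$.
Every block of $\Sigma$ that is not a junction lies on exactly one tube.
The inner nodes of a tube have degree two in $\Sigma$.
Thus a non-backtracking walk in $\Sigma$ can enter the interior of a tube only from an end, and it then follows the tube until it stops or reaches the other end.

\begin{lemma}
\label{lem:skeleton}
The skeleton has the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item It contains every non-backtracking walk of $I$ whose ends are in $\Sigma$, and every subgraph of $I$ of minimum degree at least two.
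\item The degrees of the junctions in $\Sigma$ sum to $\Oh(k)$, and there are $\Oh(k)$ tubes.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the first node of the walk or subgraph to be deleted would still have two distinct neighbors at that time.

For (b), we have $\sum_x(\deg_\Sigma(x)-2)\le2k$.
Only protected nodes contribute negative terms, and each such term is at least $-2$.
So the positive terms sum to at most $6k+4$, and the degrees of the junctions sum to at most $3(6k+4)+2(2k+2)$.
Every path left after deleting the junctions is joined to a junction by an edge, which bounds the number of tubes.
\end{proof}

Let $Y_0$ consist of $T$ and, for every block $B$ that is a junction, a connector of $N_\Sigma(B)$ in $B$.
Then $|Y_0|=\Oh(kd)$.
Call a solution \emph{clean} if it avoids $Y_0$.
We can afford to branch on the singletons of $Y_0$, so it remains to handle instances with a clean optimal solution.

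\subsection{Instances without Links}
\label{sec:nolinks}
A set $Z$ \emph{cuts} the tube $u_0,D_1,\dots,D_c,u_c$ \emph{forwards} if some $D_i-Z$ has no $u_{i-1}\to u_i$-path, and \emph{backwards} if some $D_i-Z$ has no $u_i\to u_{i-1}$-path.
When there are no links, only the directions in which a tube is cut matter.

\begin{lemma}
\label{lem:nolinks}
Suppose that $H$ has no link.
In time $d^k\cdot\polyn$ one can compute a branching family with $\Oh(k)$ members that is safe if there is a clean optimal solution.
\end{lemma}
\begin{proof}
For each tube and each of the three non-empty sets of directions, we compute a smallest set of deletable vertices that cuts the tube in at least these directions, provided that one of size at most $k$ exists.
To do so, we try all choices of one block per direction.
As long as a chosen block has a path that must be cut, we branch on the at most $d$ vertices of that path, to depth at most $k$.
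The sets found are non-empty because blocks are strong.
They form our family.

Let $S$ be a clean optimal solution.
The closed trace of a crossing cycle of $H$ shows that $\Sigma$ has a cycle.
By Lemma~\ref{lem:crossing}(b), this cycle has a block $B$ whose two neighbors on the cycle do not both reach each other in $B-S$.
As $S$ is clean, $B$ is not a junction.
So $S$ cuts some tube $u_0,D_1,\dots,D_c,u_c$ in at least one direction.

Let $S_0$ be the set of vertices of $S$ in $D_1\cup\dots\cup D_c$.
Our family contains a set $Z$ with $|Z|\le|S_0|$ that cuts this tube in every direction in which $S$ does.
We show that $S'=(S\setminus S_0)\cup Z$ is a solution.
It is then optimal and contains $Z$.

Suppose that $C$ is a crossing cycle of $H-S'$.
It contains a vertex of $S_0$.
Each vertex of $S_0$ lies in only one block, so all arcs at such a vertex belong to a block of the tube.
The closed trace of $C$ lies in $\Sigma$ and repeats no edge.
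Hence it runs through the whole tube exactly once, say from $u_0$ to $u_c$, and $C[u_c,u_0]$ has no arc in a block of the tube.
It follows that $C[u_c,u_0]$ avoids $S_0$, and therefore avoids $S$.

The path $C[u_0,u_c]$ shows that $Z$ does not cut the tube forwards, so neither does $S$.
Choose a $u_{i-1}\to u_i$-path $P_i$ in each $D_i-S$.
Then $P_1\circ\dots\circ P_c\circ C[u_c,u_0]$ is a closed walk of $H-S$ whose arcs in $D_1$ are those of $P_1$.
By Lemma~\ref{lem:crossing}(a), $S$ is not a solution, a contradiction.
\end{proof}

\subsection{Gates and Important Separators}
\label{sec:gates}
Now suppose that $H$ has a link.
Number the strong components of $H-T$ in topological order, and let $\tau(v)$ be the number of the component containing $v$.
Thus $\tau$ does not decrease along paths of $H-T$.
By (B4), no closed walk of positive length in $H-T$ contains a link.
So $\tau$ increases strictly along every arc of $H-T$ that is incident with a link.

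\begin{definition}
A \emph{gate} is a pair $(u,B)$ of a block $B$ and a vertex $u\in V(B)\setminus T$.
The digraph $H_{u,B}$ is obtained from $H$ by deleting all arcs that leave $u$ and lie in a block other than $B$.
A \emph{probe} is a path of $H$ that starts in $T$, has no other vertex in $T$, and ends in a link.
\end{definition}

For the analysis, fix a clean optimal solution $S$.
In a topological order of the strong components of $H-S$, take the last component that meets $T$, and let $t$ be a vertex of $T$ in it.
Put
\[
R=R^+_{H-S}(t),\qquad
\mu=\min\{\tau(r): r\text{ is the last vertex of a probe that starts in }T\cap R\},
\]
with $\mu=\infty$ if there is no such probe.
Note that probes are paths of $H$ and may meet $S$.

Every vertex of $T\cap R$ lies in the strong component of $t$ in $H-S$.
So every path of $H-S$ from $R$ to $T$ is part of a closed walk of $H-S$.
Since $S$ meets all cycles through links,
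\begin{equation}
\label{eq:plain}
\text{every path of $H-S$ from $R$ to $T$ is plain.}
\end{equation}

\begin{definition}
A gate $(u,B)$ is \emph{good} if
\begin{enumerate}[label=(G\arabic*),nosep]
\item $u\in R$,
\item $\tau(u)\le\mu$,
\item every path from $B$ to $T$ in $I-u$ contains a vertex of $V(H)\setminus R$, and
\item $H_{u,B}$ has a $u\to T$-path.
\end{enumerate}
\end{definition}

Condition (G3) extends from paths to walks, and it holds vacuously if there is no such path.
We first show that the solution can be pushed away from a good gate.
The difficulty is that a vertex of $S$ that blocks paths out of $u$ might also be needed to block paths into $u$.
Conditions (G2) and (G3) exclude this.

\begin{lemma}
\label{lem:push}
If $(u,B)$ is a good gate, then some non-empty member of $\mathcal I(H_{u,B},u,T)$ is contained in an optimal solution.
\end{lemma}
\begin{proof}
Write $H'=H_{u,B}$ and $A=R^+_{H'-S}(u)$.
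By (G1) we have $A\subseteq R$.
A $u\to T$-path of $H'-S$ would be plain by~\eqref{eq:plain}, so its first arc would lie in $B$.
Its trace without $u$ would be a walk from $B$ to $T$ in $I-u$ with all its vertices in $R$, contrary to (G3).
Hence $A\cap T=\emptyset$.

Let $S_0$ be the set of vertices outside $A$ that have an in-neighbor in $A$ in the digraph $H'$.
Then $S_0\subseteq S$, and $S$ avoids $T$ because it is clean.
So $S_0$ is a $u\to T$-separator of $H'$ with $R^+_{H'-S_0}(u)=A$.
By Lemma~\ref{lem:important}, some $Z\in\mathcal I(H',u,T)$ satisfies $|Z|\le|S_0|$ and $A\subseteq R^+_{H'-Z}(u)$.
It is non-empty by (G4).
It suffices to show that $S'=(S\setminus S_0)\cup Z$ is a solution.

Suppose that $C$ is a crossing cycle of $H-S'$.
It meets both $T$ and $S$.
Every vertex $x\in V(C)\cap S$ belongs to $S_0\setminus Z$.
Thus $x$ is reachable from $u$ in $H'-Z$, and so it cannot reach $T$ in $H'-Z$.
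The part of $C$ from $x$ to the next vertex of $T$ must therefore use an arc outside $H'$, which means that it passes through $u$.

In particular, $u$ lies on $C$.
Let $t'$ be the last vertex of $T$ before $u$ on $C$.
We have shown that all vertices of $V(C)\cap S$ are inner vertices of $C[t',u]$.
Consequently $C[u,t']$ avoids $S$, and $t'\in R$.

Next, $C[t',u]$ is plain.
Indeed, if it contained a link $r$, then $C[t',r]$ would be a probe starting in $T\cap R$, so $\mu\le\tau(r)$.
Also $r\ne u$, because the arc of $C$ that leaves $u$ is outside $H'$ and hence lies in a block.
This would give $\tau(r)<\tau(u)$, contrary to (G2).

Let $x$ be the first vertex of $S$ on $C[t',u]$.
Since $x\in S_0$, there is a $u\to x$-path $P$ in $H'$ whose other vertices all lie in $A$.
The closed walk $P\circ C[x,u]$ avoids $T$.
So $P$ is plain, and its first arc lies in $B$.

Now $P$ and $C[t',x]$ are non-trivial plain paths that end in $x$, and all their vertices other than $x$ lie in $R$.
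Being deletable, $x$ lies in only one block $B_x$.
So their traces have the form
\[
u,B,\dots,B_x,x\qquad\text{and}\qquad t',\dots,B_x,x .
\]
Follow the first from $B$ to its final block $B_x$, and then the second backwards to $t'$.
This is a walk from $B$ to $T$ in $I-u$ with all its vertices in $R$, contrary to (G3).
\end{proof}

The algorithm knows neither $R$ nor $\mu$, but it can list a few gates among which one is good.

\begin{lemma}
\label{lem:gates}
In polynomial time, and without knowing $S$, one can compute a list of $\Oh(k)$ gates and a set $Y_1$ of $\Oh(kd)$ vertices such that $S$ meets $Y_1$ or some listed gate is good.
\end{lemma}
\begin{proof}
For every tube $u_0,D_1,\dots,D_c,u_c$ we list the gates $(u_0,D_1)$ and $(u_c,D_c)$.

For every $s\in T$ at which a probe starts, choose a probe $P_s$ from $s$ whose last vertex $r$ minimizes $\tau(r)$.
Then $r$ is the only link on $P_s$.
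Let $s=v_0,B_1,\dots,B_m,v_m$ be the trace of $P_s-r$, and let $j$ be the largest index with $v_j\in\Sigma$.
We list the gate
\[
(u_s,B_s)=\begin{cases}(v_{j+1},B_{j+2})&\text{if }j\le m-2,\\ (r,\{r\})&\text{otherwise,}\end{cases}
\]
and add the vertices of $P_s[v_j,u_s]$ to $Y_1$.
By (B3) there are at most $d+1$ of them.

Assume that $S$ avoids $Y_1$.
We choose a plain path $P$ that starts in $T\cap R$, as follows.
\begin{itemize}[nosep]
\item If $\mu<\infty$, take $s\in T\cap R$ such that the last vertex $r$ of $P_s$ has $\tau(r)=\mu$, and let $P=P_s-r$.
\item Suppose that $\mu=\infty$. As $H$ is strong and has a link, some probe exists, and it starts in $T\setminus R$. Let $P$ be a shortest path of $H$ from $T\cap R$ to $T\setminus R$. It has no inner vertex in $T$, so it is plain because $\mu=\infty$.
\end{itemize}
Let $v_0,B_1,\dots,B_m,v_m$ be the trace of $P$.

We claim that every gate $(v_g,B_{g+1})$ with $1\le g\le m-1$ satisfies (G2) and (G4).
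If $\mu=\infty$, then (G2) is trivial and $P[v_g,v_m]$ witnesses (G4).
If $\mu<\infty$, then $\tau(v_g)<\tau(r)=\mu$.
A shortest path from $r$ to $T$ therefore avoids $v_g$, and appending it to $P_s[v_g,r]$ gives a walk that witnesses (G4).

\smallskip
\emph{Case 1: some $v_i$ lies in $\Sigma$ but not in $R$.}
Take the least such $i$; then $i\ge1$.
By Lemma~\ref{lem:skeleton}(a), the trace lies in $\Sigma$ up to $v_i$, so $v_0,\dots,v_{i-1}\in R$.
If $B_i$ were a junction, its connector would give a $v_{i-1}\to v_i$-path in $H-S$.
Hence $B_i$ lies on a tube, and so does $v_i$.
The trace starts in $T$, outside this tube.
So it reaches $B_i$ along the tube from an end $v_g$ with $1\le g<i$, and $(v_g,B_{g+1})$ is a listed gate.
It satisfies (G1), and by the claim also (G2) and (G4).

To check (G3), take a path from $B_{g+1}$ to $T$ in $I-v_g$ and prepend $v_g$.
The resulting path has both ends in $\Sigma$, so it lies in $\Sigma$.
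It must run through the whole tube before it reaches $T$, and thus contains $v_i\notin R$.

\smallskip
\emph{Case 2: every $v_i$ in $\Sigma$ lies in $R$.}
Then $\mu<\infty$, since otherwise $v_m\in T\setminus R$.
We show that $(u_s,B_s)$ is good.
With $j$ as in its definition, we have $v_j\in R$, and $P_s[v_j,u_s]$ avoids $S$.
This gives (G1).

If $u_s=r$, then (G2) holds with equality, (G3) holds because the block $\{r\}$ is isolated in $I-r$, and (G4) holds because $H_{r,\{r\}}=H$ is strong.

Otherwise $(u_s,B_s)=(v_{j+1},B_{j+2})$, and the claim gives (G2) and (G4).
Suppose that $I-v_{j+1}$ had a path from $B_{j+2}$ to $T$.
Prepending $v_j,B_{j+1},v_{j+1}$ would give a non-backtracking walk with both ends in $\Sigma$.
Then $v_{j+1}\in\Sigma$, contrary to the choice of $j$.
So (G3) holds vacuously.
\end{proof}

We can now handle arbitrary block instances.

\begin{theorem}
\label{thm:blocks}
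Given a block instance with bound $d$, one can compute in time $(4d)^k\cdot\polyn$ a branching family of width $\Oh(kd)$ that is safe whenever an optimal solution exists.
\end{theorem}
\begin{proof}
If $I$ has cycle rank more than $k$, return the singletons of the set from Lemma~\ref{lem:rank}.
Otherwise start with the singletons of $Y_0$, which are safe if some optimal solution is not clean.
If $H$ has no link, add the family from Lemma~\ref{lem:nolinks}.
If $H$ has a link, add the singletons of $Y_1$ and, for each gate $(u,B)$ listed by Lemma~\ref{lem:gates}, the non-empty members of $\mathcal I(H_{u,B},u,T)$.
Each gate adds one to the width, and safety follows from Lemmas~\ref{lem:push} and~\ref{lem:gates}.
\end{proof}

\subsection{Putting Everything Together}
\label{sec:together}
We use that for every real $y\ge0$ and integer $a\ge1$,
\begin{equation}
\label{eq:power}
y^a\le a!\,e^y\le a^ae^y .
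\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Given a compression instance, apply Theorem~\ref{thm:toblocks}.
Return the singletons of $Y$ together with the families that Theorem~\ref{thm:blocks} yields for the block instances.
By these two theorems, the resulting family is safe whenever an optimal solution exists.
Its width is
\[
p=|Y|+\Oh(k\log n)\cdot\Oh(kd)=\Oh(k^3\ell^4\log^2n),
\]
and it is computed in time $(4d)^k\cdot\polyn$.
By Lemma~\ref{lem:compression}, the total time is
\[
(64pd)^k\cdot\polyn=(k+\ell)^{\Oh(k)}\cdot(\log n)^{\Oh(k)}\cdot\polyn .
\]
Inequality~\eqref{eq:power} with $y=\ln n$ and $a=\Oh(k)$ bounds the middle factor by $(2k)^{\Oh(k)}\cdot n$.
All oracle calls concern subgraphs of the input digraph.
\end{proof}

The oracle is implemented by the following result.

\begin{proposition}[Fomin et al.~\cite{FLPSZ}]
\label{prop:ldc}
Given a digraph, vertices $x,y$ and an integer $a$, one can decide deterministically in time $4.884^a\cdot\polyn$ whether there is an $x\to y$-path on at least $a$ vertices.
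\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A long cycle exists if and only if, for some arc $(y,x)$, there is an $x\to y$-path on at least $\ell+1$ vertices.
So Theorem~\ref{thm:oracle} and Proposition~\ref{prop:ldc} give run time $4.884^\ell(k+\ell)^a\cdot\polyn$ for an integer $a=\Oh(k)$.
By~\eqref{eq:power} with $y=(k+\ell)/1000$, we have $(k+\ell)^a\le(1000a)^ae^{(k+\ell)/1000}$.
The theorem follows because $4.884\cdot e^{1/1000}<4.89$.
\end{proof}

\section{Technical Tools Proofs}
\label{sec:toolproofs}

\subsection{Important Separators}
\begin{proof}[Proof of Lemma~\ref{lem:important}]
Replace every undeletable vertex outside $T\cup\{u\}$ by $k+1$ copies, and every arc by all arcs between the copies of its ends.
Let $\mathcal I(G,u,T)$ consist of the important $u\to T$-separators of size at most $k$ in the new digraph.
A minimal separator of size at most $k$ contains no copy, because a surviving copy of the same vertex could take its place on any path.
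For sets of deletable vertices, reachability after deletion is the same in both digraphs.
The bounds on size and time follow from Proposition~\ref{prop:important}.

Given $S_0$, consider the separators of the new digraph that have size at most $|S_0|$ and leave reachable from $u$ every vertex that $S_0$ does.
Choose one with the largest reachable set and, subject to this, of minimum size.
It is important and has the required properties.
\end{proof}

\subsection{Properties of Digraphs with Bounded Circumference}
\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
The arcs of the closed walk $P\circ P'$, counted with multiplicity, can be partitioned into cycles.
As $P$ is acyclic, each of these cycles receives at least one arc from $P'$, and hence at most $\ell-1$ arcs from $P$.
There are at most $|P'|$ cycles.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:obstruction}]
Using the oracle, delete arcs from $G[Q\cup U]$ as long as a long cycle remains.
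The remaining arcs form a long cycle $C$.
If $C$ has at most $\ell\delta$ vertices in $Q$, return these vertices.

Otherwise let $P$ be a subpath of $C$ that has both ends in $Q$ and contains exactly $\ell\delta+1$ vertices of $Q$.
Let $P'$ be a shortest path in $G$ from the last vertex of $P$ to the first.
Then $|P|\ge\ell\delta>(\ell-1)|P'|$, so $P\cup P'$ has a long cycle by Lemma~\ref{lem:ratio}.
Return $Y=(V(P)\cap Q)\cup V(P')$.
As $P'$ has at most $\delta-1$ inner vertices, $|Y|\le(\ell+1)\delta$.
\end{proof}

\subsection{Low-Diameter Decompositions}
\begin{proof}[Proof of Lemma~\ref{lem:decomposition}]
Put $b=\lceil\log_2n\rceil$, $q=2hb+1$ and $\varepsilon=1/(4h)$.
We maintain vertex weights $w$, initially all equal to $1$, and construct $X_i$ in round $i$.

A round starts with $\Gamma'=\Gamma$ and $X_i=\emptyset$.
While $\Gamma'$ is non-empty, pick one of its vertices, and let $N_r$ be the ball of radius $r$ around it in $\Gamma'$.
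Take the least $r\in\{0,3,6,\dots\}$ with
\[
w(N_{r+3})\le(1+\varepsilon)\,w(N_r).
\]
Add $N_{r+2}\setminus N_{r+1}$ to $X_i$, and delete $N_{r+2}$ from $\Gamma'$.
When $\Gamma'$ is empty, end the round by doubling the weight of every vertex of $N_\Gamma[X_i]$.

After a step, the set $N_{r+1}$ has no neighbor in what remains of $\Gamma'$.
Hence the components of $\Gamma-X_i$ are the balls $N_{r+1}$ chosen in round $i$.
Moreover, if $x$ is added to $X_i$ in some step, then each neighbor of $x$ in $\Gamma$ either lies in the set $N_{r+3}\setminus N_r$ of that step or was added to $X_i$ earlier.
So $N_\Gamma[X_i]$ is covered by the sets $N_{r+3}\setminus N_r$ of the round.
The balls $N_r$ of different steps are disjoint, which gives $w(N_\Gamma[X_i])\le\varepsilon\,w(V(\Gamma))$ before the doubling.

Each round thus multiplies the total weight by at most $1+\varepsilon\le2^{2\varepsilon}$.
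At all times,
\[
w(V(\Gamma))\le2^{b+2\varepsilon q}=2^{b+q/(2h)}<2^{q/h}\le2^{2b+1}.
\]
It follows that each vertex is doubled fewer than $q/h$ times.
So any $h$ vertices meet fewer than $q$ of the sets $N_\Gamma[X_i]$, which proves (ii).

By the choice of $r$, we have $(1+\varepsilon)^{r/3}\le w(N_r)\le2^{2b+1}$.
Since $(1+\varepsilon)^{4h}\ge2$, this gives $r\le12h(2b+1)$.
The graph $\Gamma[N_{r+1}]$ has diameter at most $2(r+1)$, so (i) holds with $\rho=24h(2b+1)+2$.
The weights are integers of polynomial size, and the procedure takes polynomial time.
\end{proof}

\section{Reductions to Directed Long Cycle Hitting Set}
\label{sec:reductions}
We first treat arc deletion.
Passing to the line digraph would turn closed trails into cycles and could increase the circumference, so we use undeletable vertices instead.

\begin{corollary}
Theorems~\ref{thm:main} and~\ref{thm:oracle} also hold for deleting at most $k$ arcs, with $n$ denoting the size of the input.
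\end{corollary}
\begin{proof}
Subdivide every arc of $G$ once, declare the original vertices undeletable, and replace $\ell$ by $2\ell$.
The cycles of the two digraphs correspond to each other, with lengths doubled, and deleting a new vertex corresponds to deleting its arc.
An oracle call for the new instance amounts to an oracle call with threshold $\ell$ on a subgraph of $G$.
Now apply Theorem~\ref{thm:oracle}, and implement the oracle as in the proof of Theorem~\ref{thm:main}.
\end{proof}

Next, let $\mathcal H$ be a fixed finite family of digraphs with at most $h$ vertices each.
The problem \textsc{$\mathcal H$-SCC Deletion} asks for a set $S$ of at most $k$ vertices such that no strong component of $G-S$ has a member of $\mathcal H$ as a subgraph.
For families that contain a directed path, Neogi et al.~\cite{NRSS} solve it in time $2^{\Oh(k^3\log k)}\cdot h^{\Oh(k)}\cdot2^{\Oh(h^6)}\cdot n^{\Oh(h^3)}$.

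\begin{corollary}
If $\mathcal H$ contains a directed path, then \textsc{$\mathcal H$-SCC Deletion} can be solved in time $(k+h)^{\Oh(k)}\cdot n^{\Oh(h)}$.
\end{corollary}
\begin{proof}
Let $P\in\mathcal H$ be a path.
Call a copy of a member of $\mathcal H$ in $G$ \emph{tight} if $\dist_G(x,y)\le h^2$ for all its vertices $x,y$.
We can search for a tight copy in time $n^{\Oh(h)}$.
Its vertices lie on a closed walk with at most $h^3$ vertices, one of which must be deleted.
Branching on them leaves at most $h^{3k}$ instances without tight copies.

We claim that in such an instance $G$, a set $S$ is feasible if and only if $\cf(G-S)\le h$.
The condition is necessary, because a longer cycle contains $P$.
Conversely, suppose that $\cf(G-S)\le h$ and that a strong component $K$ of $G-S$ contains a member of $\mathcal H$.
If $K$ contains a copy of $P$, then each arc of the copy lies on a cycle of length at most $h$, so the copy is tight.
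If not, then all distances in $K$ are less than $h$, so every copy in $K$ is tight.
Both cases are impossible.
It remains to apply Theorem~\ref{thm:main} with $\ell=h$.
\end{proof}

\section{Discussion}
\label{sec:discussion}
We have shown that long directed cycles can be hit in time $2^{\Oh(\ell+k\log k)}\cdot\polyn$, as asked by G\"oke, Marx and Mnich.
By Theorem~\ref{thm:oracle} and~\eqref{eq:power}, any algorithm for \LDC{} with run time $c^\ell\cdot\polyn$ yields one for \DLCHS{} with run time $(c+\varepsilon)^\ell\cdot2^{\Oh(k\log k)}\cdot\polyn$, for every fixed $\varepsilon>0$.
Replacing $k\log k$ by $o(k\log k)$ would, already for $\ell=1$, settle the open problem for DFVS mentioned in the introduction.

Two questions remain.
We did not optimize the constant in the term $\Oh(k\log k)$; does time $k!\cdot(2\ell)^{\Oh(k)}\cdot\polyn$ suffice with a circumference oracle?
Also, our exchange arguments compare cardinalities only.
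Weighted DFVS is fixed-parameter tractable by flow-augmentation~\cite{KKPW}.
Can that technique be applied to block instances, to find a minimum-weight set of at most $k$ vertices that meets all long cycles?

\begin{thebibliography}{99}

\bibitem{AHK}
S.~Arora, E.~Hazan, and S.~Kale.
The multiplicative weights update method: a meta-algorithm and applications.
\emph{Theory of Computing}, 8:121--164, 2012.

\bibitem{Awerbuch}
B.~Awerbuch.
Complexity of network synchronization.
\emph{J. ACM}, 32(4):804--823, 1985.

\bibitem{Baker}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{J. ACM}, 41(1):153--180, 1994.

\bibitem{BL}
P.~Bonsma and D.~Lokshtanov.
Feedback vertex set in mixed graphs.
In \emph{Proc. WADS 2011}, pages 122--133, 2011.

\bibitem{Chen}
J.~Chen, Y.~Liu, S.~Lu, B.~O'Sullivan, and I.~Razgon.
A fixed-parameter algorithm for the directed feedback vertex set problem.
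\emph{J. ACM}, 55(5):21:1--21:19, 2008.

\bibitem{CHM}
R.~Chitnis, M.~Hajiaghayi, and D.~Marx.
Fixed-parameter tractability of directed multiway cut parameterized by the size of the cutset.
\emph{SIAM J. Comput.}, 42(4):1674--1696, 2013.

\bibitem{Chu}
H.~Chu, Y.~Liu, D.~Lokshtanov, J.~Peng, K.~Tian, and M.~Xiao.
Faster parameterized vertex multicut.
arXiv:2602.13981, 2026.

\bibitem{DHM}
E.~D. Demaine, M.~Hajiaghayi, and B.~Mohar.
Approximation algorithms via contraction decomposition.
\emph{Combinatorica}, 30(5):533--552, 2010.

\bibitem{FLPSZ}
F.~V. Fomin, D.~Lokshtanov, F.~Panolan, S.~Saurabh, and M.~Zehavi.
Long directed $(s,t)$-path: FPT algorithm.
\emph{Inf. Process. Lett.}, 140:8--12, 2018.

\bibitem{GMM}
A.~G\"oke, D.~Marx, and M.~Mnich.
Hitting long directed cycles is fixed-parameter tractable.
In \emph{Proc. ICALP 2020}, LIPIcs 168, pages 59:1--59:18, 2020.
Full version: arXiv:2003.05267.

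\bibitem{KKPW}
E.~J. Kim, S.~Kratsch, M.~Pilipczuk, and M.~Wahlstr\"om.
Flow-augmentation I: Directed graphs.
arXiv:2111.03450, 2021.

\bibitem{LSX}
D.~Lokshtanov, S.~Saurabh, and J.~Xue.
Single-exponential algorithms for directed feedback vertex set on planar digraphs.
arXiv:2609.32728, 2026.

\bibitem{NRSS}
R.~Neogi, M.~S. Ramanujan, S.~Saurabh, and R.~Sharma.
On the parameterized complexity of deletion to $\mathcal H$-free strong components.
arXiv:2005.01359, 2020.

\bibitem{RSV}
B.~Reed, K.~Smith, and A.~Vetta.
Finding odd cycle transversals.
\emph{Oper. Res. Lett.}, 32(4):299--301, 2004.

\bibitem{XX}
Z.~Xiong and M.~Xiao.
A simplified parameterized algorithm for directed feedback vertex set.
In \emph{Proc. SOSA 2025}, 2025.

\bibitem{Zehavi}
M.~Zehavi.
A randomized algorithm for long directed cycle.
\emph{Inf. Process. Lett.}, 116(6):419--422, 2016.

\end{thebibliography}

\end{document}
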